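\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.3in,letterpaper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\pd}{\mathrm{pd}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
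\newcommand{\bz}{\mathbf{z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\sfk}{\mathsf{k}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Erq}{{\E_q}^r}
\newcommand{\Nrq}{\mathcal{N}^r_q}
\newcommand{\Srq}{\mathbb{S}^r_q}
\newcommand{\SE}{S_{\E}}
\newcommand{\pme}{\boldsymbol{\epsilon}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\st}{\colon}
\newcommand{\qand}{\quad\mbox{and}\quad}

\begin{document}

\title[Projective dimension of powers of monomial ideals]{Sharp bounds on the projective dimension of\\ powers of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how large $\pd(S/I^r)$ can be when $I$ is a monomial ideal with $q$ generators in a polynomial ring $S$. We prove that for all $q$ and $r$ the maximum is exactly $\binom qr+\binom q{r-2}+\binom q{r-4}+\cdots$. For square-free ideals, where the maximum is attained by the extremal ideal $\E_q$, we prove the bound $(1+o(1))\big(\binom qr+\binom q{r-4}+\binom q{r-8}+\cdots\big)$, uniformly in $r$. This bound is asymptotically sharp when $r=o(q)$ and when $r\ge q/2$. In particular, the two maxima over all powers are $2^{q-1}$ and $(1+o(1))2^{q-2}$. We also show that the square-free maximum equals $\binom qr$ until $r$ reaches a threshold asymptotic to $2\sqrt{q\ln q}$, and is larger afterwards. When $r^2\ln q=o(q)$, we find the maximal betti numbers asymptotically in almost all homological degrees. The last two results answer questions of Chau, Duval, Faridi, Holleben, Morey and \c{S}ega.
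\end{abstract}

\maketitle

\section{{\bf\large Introduction}}

A basic problem about free resolutions is to bound their length in terms of the number of generators. For an ideal $I$ generated by $q$ monomials in a polynomial ring $S$, Taylor's resolution \cite{T} gives the sharp bound $\pd(S/I)\le q$. For the power $I^r$ it gives $\pd(S/I^r)\le\binom{q+r-1}{r}$, which is far from the truth. Since polarization does not commute with taking powers, there are two different problems here, one for arbitrary monomial ideals and one for square-free ideals.

Cooper, El Khoury, Faridi, Mayes-Tang, Morey, \c{S}ega and Spiroff reduced the square-free problem to a single ideal. They constructed the {\it extremal ideal} $\E_q$ in a polynomial ring $\SE$, and proved \cite[Theorem 7.9]{Lr} that every ideal $I$ minimally generated by $q$ square-free monomials satisfies
\begin{equation}\label{e:extremal}
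\beta_i(I^r)\le\beta_i(\Erq)\qquad\text{for all } i\ge0,\ r\ge1.
\end{equation}
The largest value of $\pd(S/I^r)$ among such ideals is therefore
$$p(q,r):=\pd(\SE/\Erq)=\pd(\Erq)+1.$$

Sharp bounds have so far come from explicit minimal resolutions. The square of $\E_q$ was resolved in \cite{L2,Lr}. El Khoury, Faridi, \c{S}ega and Spiroff \cite{EFSS} showed that the Scarf complex $\Srq$ of $\Erq$ supports a resolution when $q\le4$, which gives $p(3,r)\le3$ and $p(4,r)\le6$. They also found faces of $\Srq$ with $\binom qs$ vertices for each $s\le r$. Chau, Duval, Faridi, Holleben, Morey and \c{S}ega \cite{Chau} resolved the cube of $\E_q$ and obtained $p(q,3)=\binom q3$ for $q\ge5$. For arbitrary monomial ideals, Cooper, Faridi and Mahmood \cite{CFM} proved the sharp bound $\pd(S/I^2)\le\binom q2+1$. The faces found in \cite{EFSS} and the number of variables of $\SE$ place $\max_r p(q,r)$ between $\binom{q}{\lfloor q/2\rfloor}$ and $2^q-1$. This leaves the following questions.
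\begin{center}
{\it How large can $\pd(S/I^r)$ be for general $q$ and $r$?\\ \medskip
Is $p(q,r)=\binom qr$ when $q\gg r$, and does the face with $\binom qr$ vertices\\ account for the betti numbers asymptotically?}
\end{center}
The questions in the second line are the two parts of \cite[Question 1.7]{Chau}.

Our answers involve the two sums
$$P(q,r)=\sum_{i\ge0}\binom{q}{r-2i}\qand Q(q,r)=\sum_{i\ge0}\binom{q}{r-4i}.$$
For arbitrary monomial ideals the answer is exact. In Theorem~\ref{t:general} we prove that, for all $q$ and $r$,
$$\max\{\pd(S/I^r)\st I\text{ a monomial ideal with $q$ generators}\}=P(q,r).$$
In particular $\pd(S/I^r)\le2^{q-1}$ for every $r$, whatever the exponents and the number of variables.

The square-free problem is harder, and it occupies most of the paper. In Theorem~\ref{t:uniform} we prove that as $q\to\infty$, uniformly in $r$,
$$0.85\,Q(q,r)\le p(q,r)\le(1+o(1))\,Q(q,r),$$
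and that $p(q,r)\sim Q(q,r)$ both when $r/q\to0$ and when $\liminf r/q\ge1/2$. For the maximum over all powers, Theorem~\ref{t:allpowers} gives, for every $q\ge2$,
$$2^{q-2}\le\max_r\,p(q,r)\le\Big(1+\frac7{\sqrt q}\Big)2^{q-2}.$$
Thus the middle binomial coefficient, which is the correct value for $q\le4$, is too small by a factor of order $\sqrt q$. Asymptotically, being square-free halves the largest possible projective dimension.

Both parts of \cite[Question 1.7]{Chau} have a positive answer, and for the first we locate the threshold. By Theorem~\ref{t:threshold}, for large $q$,
$$p(q,r)=\binom qr\ \text{ if }\ r\le2\sqrt{q(\ln q-3\ln\ln q)},\qquad
p(q,r)>\binom qr\ \text{ if }\ r\ge2\sqrt{q\ln q}.$$
Theorem~\ref{t:betti} treats the betti numbers. It shows, for example, that the largest total betti number of $S/I^r$ for square-free $I$ is asymptotic to $2^{\binom qr}$ when $r^2\ln q=o(q)$. When $r/q$ tends to a limit strictly between $0$ and $1/2$, we determine $p(q,r)$ only up to the constant factor displayed above.

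We do not construct minimal resolutions, and nothing below depends on whether $\Erq$ has a Scarf resolution. All results hold over every field. The upper bounds start from the fact that two lattice points which are congruent modulo $2$ have an integral midpoint. This idea goes back to Doignon, Bell and Scarf \cite{Doignon,Bell,Scarf}, and Peeva and Sturmfels \cite{PS} used it to bound the projective dimension of lattice ideals. In Section~\ref{s:general} we adapt it to powers. The square-free case needs two further ingredients. First, a midpoint with just two non-integral coordinates can be rounded without increasing the least common multiple. Second, a deletion procedure makes this rounding usable in a multidegree that is not Scarf. The lower bounds come from new faces of $\Srq$, constructed in Section~\ref{s:faces}.

\section{{\bf\large Basic Definitions}}\label{s:basic}

Throughout, $\sfk$ is a field, $S$ is a polynomial ring over $\sfk$ in finitely many variables, and $q,r$ are positive integers. We set $\binom nk=0$ unless $0\le k\le n$. Pascal's rule gives
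\begin{equation}\label{e:P}
P(q,r)=\sum_{j=0}^r\binom{q-1}{j}\le2^{q-1}\qand\sum_{j=0}^r\binom qj\le2P(q,r).
\end{equation}

\begin{notation}
For $\ba\in\NN^q$ and $A\subseteq[q]=\{1,\dots,q\}$ we write
\begin{itemize}
\item $\ba(A)=\sum_{i\in A}a_i$ and $|\ba|=\ba([q])$;
\item $\Nrq=\{\ba\in\NN^q\st|\ba|=r\}$;
\item $\Supp(\ba)=\{i\st a_i>0\}$ and $\Odd(\ba)=\{i\st a_i\text{ is odd}\}$;
\item $\be_A$ for the characteristic vector of $A$, and $\be_i=\be_{\{i\}}$;
\item $\bg^\ba=g_1^{a_1}\cdots g_q^{a_q}$, for monomials $g_1,\dots,g_q$.
\end{itemize}
A point of $\Nrq$ is {\bf square-free} if it has the form $\be_A$.
\end{notation}

\subsection{Resolutions and extremal ideals}
Let $J$ be generated by a finite list of monomials, which need not be distinct or minimal. The {\bf label} of a subset of the list is its least common multiple. The Taylor resolution of $S/J$ has, in homological degree $i$, one basis element for each subset with $i$ elements, and its multidegree is the label. When the list is the minimal generating set, the subsets whose label is shared with no other subset form the {\bf Scarf complex} of $J$. Each of its faces with $i$ vertices contributes $1$ to $\beta_i(S/J)=\beta_{i-1}(J)$; see \cite{BPS}.

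The extremal ideal is $\E_q=(\epsilon_1,\dots,\epsilon_q)\subset\SE=\sfk[x_A\st A\subseteq[q]]$, where $\epsilon_i=\prod_{A\ni i}x_A$. We have added to the ring of \cite{Lr} a variable $x_\emptyset$, which occurs in no generator and does not affect betti numbers. The monomials
$$\pme^\ba=\prod_{A\subseteq[q]}x_A^{\ba(A)},\qquad\ba\in\Nrq,$$
are the distinct minimal generators of $\Erq$ \cite[Proposition 7.3]{Lr}. We regard the Scarf complex $\Srq$ of $\Erq$ as a complex on $\Nrq$. Note that $\dim\Srq+1\le p(q,r)$.

\subsection{Incidence systems}
An {\bf incidence system} $(\Lambda,V)$ consists of two finite sets and a relation between them. If $v\in V$ is related to the point $a\in\Lambda$, we say that $v$ is {\bf tight} at $a$. Let $T(a)\subseteq V$ be the set of elements tight at $a$, and let $\Lambda(v)$ be the set of points at which $v$ is tight. Subsets of $\Lambda$ and $V$ inherit the relation. For $G\subseteq V$, put
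$$\Lambda^G=\{a\in\Lambda\st T(a)\cap G=\emptyset\}.$$

A {\bf cover} is a set $\sigma\subseteq\Lambda$ with $\bigcup_{a\in\sigma}T(a)=V$. The sets that are not covers span a subcomplex of the augmented chain complex, over $\sfk$, of the simplex on $\Lambda$. We denote the quotient by $C(\Lambda,V)$, grade it by the cardinality of covers, and write $H_i(\Lambda,V)$ for its homology.

Let $I=(g_1,\dots,g_q)$ be a proper monomial ideal of $S$, and let $\m\ne1$ be a monomial. The {\bf system of $I^r$ at $\m$} has the points $\Lambda=\{\ba\in\Nrq\st\bg^\ba\text{ divides }\m\}$, and $V$ is the set of variables of $S$. A variable is tight at $\ba$ if it has the same exponent in $\bg^\ba$ and in $\m$. The covers are exactly the sets with label $\m$. Tensoring the Taylor resolution with $\sfk$ therefore gives
\begin{equation}\label{e:taylor}
\beta_{i,\m}(S/I^r)=\dim_\sfk H_i(\Lambda,V).
\end{equation}

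The next lemma collects the standard link and deletion arguments in this language.

\begin{lemma}[{\bf Reductions}]\label{l:reduce}
Let $(\Lambda,V)$ be an incidence system.
\begin{enumerate}
\item If $v\ne v'$ and $\Lambda(v)\subseteq\Lambda(v')$, then $C(\Lambda,V)=C(\Lambda,V\sm\{v'\})$.
\item If $T(a)=\emptyset$ for some $a\in\Lambda$, then $H_i(\Lambda,V)=0$ for all $i$.
\item If $a\ne b$ and $T(a)\subseteq T(b)$, then $H_i(\Lambda,V)\cong H_i(\Lambda\sm\{b\},V)$.
\item If $\Lambda(v)=\{b\}$, then $H_i(\Lambda,V)\cong H_{i-1}(\Lambda\sm\{b\},V\sm T(b))$.
\item If $H_i(\Lambda,V)\ne0$ and $v\in V$, then
$$H_i(\Lambda,V\sm\{v\})\ne0\quad\text{or}\quad H_{i-1}(\Lambda\sm\Lambda(v),V\sm\{v\})\ne0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the two systems have the same covers. In (2), adding or removing $a$ does not affect whether a set is a cover, so coning with $a$ is a contracting homotopy.

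For any $b\in\Lambda$, the complex $C(\Lambda\sm\{b\},V)$ is a subcomplex of $C(\Lambda,V)$. The quotient is spanned by the covers containing $b$, and is $C(\Lambda\sm\{b\},V\sm T(b))$ shifted by one. In (3) this quotient is exact by (2), and in (4) the subcomplex is zero. Finally, (5) follows from the exact sequence
\[0\to C(\Lambda\sm\Lambda(v),V\sm\{v\})\to C(\Lambda,V\sm\{v\})\to C(\Lambda,V)\to0.\qedhere\]
\end{proof}

\begin{definition}[{\bf Cores}]
A {\bf core} of $(\Lambda,V)$ is a set $M\subseteq\Lambda$ obtained by choosing, for each inclusion-minimal member $T$ of $\{T(a)\st a\in\Lambda\}$, one point $a$ with $T(a)=T$.
\end{definition}

By Lemma~\ref{l:reduce}(3), a core $M$ satisfies $H_i(\Lambda,V)\cong H_i(M,V)$. In particular,
\begin{equation}\label{e:core}
H_i(\Lambda,V)\ne0\quad\Longrightarrow\quad i\le|M|.
\end{equation}

\section{{\bf\large Powers of arbitrary monomial ideals}}\label{s:general}

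In this section we solve the problem for arbitrary monomial ideals. We state the parity argument in the generality needed later.

\begin{lemma}[{\bf Parity}]\label{l:parity}
Let $(\Lambda,V)$ be the system of $I^r$ at $\m$, let $G,W\subseteq V$, and let $M$ be a core of $(\Lambda^G,W)$. Then the sets $\Odd(\ba)$, for $\ba\in M$, are distinct. In particular $|M|\le P(q,r)$.
\end{lemma}

\begin{proof}
Suppose $\ba,\bb\in M$ and $\Odd(\ba)=\Odd(\bb)$. Then $\bw=(\ba+\bb)/2$ lies in $\Nrq$. Each exponent in $\bg^\bw$ is the average of the corresponding exponents in $\bg^\ba$ and $\bg^\bb$. Hence $\bw\in\Lambda$ and $T(\bw)=T(\ba)\cap T(\bb)$, so $\bw\in\Lambda^G$. Minimality gives $T(\ba)\cap W=T(\bw)\cap W=T(\bb)\cap W$, and thus $\ba=\bb$. For the last statement, note that $|\Odd(\ba)|$ is at most $r$ and is congruent to $r$ modulo $2$.
\end{proof}

\begin{theorem}[{\bf The sharp bound for monomial ideals}]\label{t:general}
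If $I\subsetneq S$ is generated by $q$ monomials, then
$$\pd(S/I^r)\le P(q,r)\le2^{q-1}\qquad\text{for all }r\ge1.$$
For all $q$ and $r$ there is an ideal $I$, minimally generated by $q$ monomials with exponents at most $2$, such that $\pd(S/I^r)=P(q,r)$. For $r\ge q-1$ this value is $2^{q-1}$.
\end{theorem}

\begin{proof}
The bound follows from \eqref{e:taylor}, \eqref{e:core} and Lemma~\ref{l:parity}.

For sharpness, let $S$ have a variable $y_B$ for each $B\subseteq[q-1]$ with $|B|\le r$. By \eqref{e:P} there are $P(q,r)$ variables. Let $I$ be generated by
$$g_i=\prod_{B\ni i}y_B^2\quad(i<q)\qand g_q=\prod_By_B.$$
These generators are minimal, since $y_{\{i\}}^2$ divides only $g_i$ and $y_\emptyset$ divides only $g_q$. For $\ba\in\Nrq$, the exponent of $y_B$ in $\bg^\ba$ is $r+\ba(B)-\ba([q-1]\sm B)$.

Put $u=\prod_By_B^{r+|B|-1}$. Given $\ba\in\Nrq$, take $B=\Supp(\ba)\cap[q-1]$. The exponent of $y_B$ in $\bg^\ba$ is then at least $r+|B|$, so $\bg^\ba\nmid u$. Thus $u\notin I^r$. On the other hand, let $y_C$ be a variable and let $\ba=\be_C+(r-|C|)\be_q$. The exponent of $y_B$ in $\bg^\ba$ is $r+|B|-|B\triangle C|$, so $\bg^\ba\mid y_Cu$. Hence $u$ is a nonzero socle element of $S/I^r$. The Auslander--Buchsbaum formula gives $\pd(S/I^r)=P(q,r)$.
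\end{proof}

\section{{\bf\large Large faces of the Scarf complex $\Srq$}}\label{s:faces}

We now turn to square-free ideals, beginning with lower bounds. Our faces use a few auxiliary coordinates and are square-free in all the others.

\begin{definition}[{\bf Separated sets}]
A set $Z\subseteq\NN^k$ is {\bf separated} if for each $\by\in\NN^k$ there is a set $B\subseteq[k]$ such that no $\bz\in Z\sm\{\by\}$ satisfies both
\begin{equation}\label{e:sep}
\bz(B)\ge\by(B)\qand\bz([k]\sm B)\le\by([k]\sm B).
\end{equation}
\end{definition}

\begin{proposition}[{\bf Faces from separated sets}]\label{p:faces}
If $k\le q$ and $Z\subseteq\NN^k$ is separated, then
$$\sigma_Z=\Nrq\cap\big(Z\times\{0,1\}^{q-k}\big)$$
is a face of $\Srq$. It has $\sum_{\bz\in Z}\binom{q-k}{r-|\bz|}$ vertices.
\end{proposition}

\begin{proof}
We claim that for each $\bw\in\Nrq$ there is $A\subseteq[q]$ with $\bw(A)>\ba(A)$ for all $\ba\in\sigma_Z\sm\{\bw\}$. If $w_i\ge2$ for some $i>k$, take $A=\{i\}$. Otherwise $\bw=(\by,\be_X)$ with $X\subseteq[q]\sm[k]$. Choose $B$ for $\by$, and let $A=B\cup X$. For $\ba=(\bz,\be_{X'})\in\sigma_Z\sm\{\bw\}$, the equality $|\bw|=|\ba|$ gives
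$$\bw(A)-\ba(A)=\by(B)-\bz(B)+|X\sm X'|=\bz([k]\sm B)-\by([k]\sm B)+|X'\sm X|.$$
If $\bz\ne\by$, this is positive because \eqref{e:sep} fails. If $\bz=\by$, it is positive because $X$ and $X'$ are distinct sets of the same size.

By the claim, $\pme^\bw$ never divides the label of $\sigma_Z\sm\{\bw\}$. A set with the same label as $\sigma_Z$ can therefore neither contain a point outside $\sigma_Z$ nor be a proper subset of it.
\end{proof}

The separated set $Z=\{0,1\}\subset\NN$ gives the face of all $\binom qr$ square-free points, which was found in \cite[Section 5]{EFSS}. The next two faces can be larger.

\begin{corollary}[{\bf The staircase}]\label{c:staircase}
For $q\ge2$, the complex $\Srq$ has a face with
$$L(q,r)=\sum_{j=0}^r\binom{q-2}{j}$$
vertices. For $r\ge q-2$ this number is $2^{q-2}$.
\end{corollary}

\begin{proof}
Let $Z=\{\bz\in\NN^2\st z_1-z_2\in\{0,1\}\}$, which has one point of each degree. Let $\by\in\NN^2$. If $y_1>y_2$, take $B=\{1\}$. Then \eqref{e:sep} says that $z_1\ge y_1$ and $z_2\le y_2$. Since $z_1-z_2\le1\le y_1-y_2$, this forces $\bz=\by$. If $y_1\le y_2$, take $B=\{2\}$. Then $z_2\ge y_2$ and $z_1\le y_1$, and $z_1-z_2\ge0\ge y_1-y_2$ again forces $\bz=\by$. So $Z$ is separated, and Proposition~\ref{p:faces} applies.
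\end{proof}

For $q=9$ and $r=7$ this face has $128$ vertices, which is more than $\binom94=126$.

\begin{corollary}[{\bf Two cubes}]\label{c:cubes}
For $1\le k\le q-1$, the complex $\Srq$ has a face with
$$\binom qr-\binom{q-k}{r-k}+\binom{q-1}{r-k-2}$$
vertices.
\end{corollary}

\begin{proof}
Let $Z=Z_0\cup Z_1\subset\NN^{k+1}$, where
$$Z_0=\big(\{0,1\}^k\sm\{(1,\dots,1)\}\big)\times\{0,1\}\qand Z_1=\{1,2\}^k\times\{2\}.$$
Given $\by\in\NN^{k+1}$, we choose $B$ as follows.
\begin{itemize}
\item If some $y_i\ge3$, take $B=\{i\}$. No $\bz\in Z$ satisfies \eqref{e:sep}.
\item If the largest entry of $\by$ is $2$, take $B=\{i\st y_i=2\}$. The first inequality in \eqref{e:sep} forces $\bz\in Z_1$ and $z_i=2$ on $B$. Off $B$ we have $z_i\ge1\ge y_i$, so the second inequality gives $\bz=\by$.
\item If $\by\in Z_0$, take $B=\Supp(\by)$. The second inequality forces $\Supp(\bz)\subseteq B$, hence $\bz\in Z_0$, and the first gives $\bz=\by$.
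\item Otherwise $y_1=\dots=y_k=1$ and $y_{k+1}\le1$. Take $B=[k]$. The first inequality fails on $Z_0$ and the second fails on $Z_1$.
\end{itemize}
Thus $Z$ is separated. The set $Z_0$ contributes the square-free points whose support does not contain $[k]$. The set $Z_1$ contributes $\sum_\ell\binom k\ell\binom{q-k-1}{r-k-2-\ell}=\binom{q-1}{r-k-2}$ points.
\end{proof}

\section{{\bf\large The projective dimension of $\Erq$ when $r$ is small}}\label{s:small}

This section determines, up to lower order terms, the range in which $p(q,r)=\binom qr$.

\begin{notation}\label{n:setup}
Fix $i\ge1$ and a monomial $\m=\prod_Ax_A^{m_A}$ with $\beta_{i,\m}(\SE/\Erq)\ne0$. We identify the variable $x_A$ with the set $A$. The system of $\Erq$ at $\m$ is then given by
$$\Lambda=\{\ba\in\Nrq\st\ba(A)\le m_A\text{ for all }A\},\qquad\Lambda(A)=\{\ba\in\Lambda\st\ba(A)=m_A\}.$$
A cover exists, so $m_A=\max_{\ba\in\Lambda}\ba(A)$. In particular $m_{A'}\le m_A$ when $A'\subseteq A$.

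A set $A$ is {\bf reduced} if $A\subseteq\Supp(\ba)$ for every $\ba\in\Lambda(A)$. From now on $V$ denotes the collection of reduced sets.
\end{notation}

\begin{lemma}[{\bf Reduced sets suffice}]\label{l:reduced}
We have $H_i(\Lambda,V)\ne0$ and $|V|\le2P(q,r)$.
\end{lemma}

\begin{proof}
Suppose $\ba\in\Lambda(A)$ and $A'=A\cap\Supp(\ba)\ne A$. Then $m_A=\ba(A')\le m_{A'}\le m_A$. Every $\bb\in\Lambda(A')$ thus satisfies $m_A=\bb(A')\le\bb(A)\le m_A$, so $\Lambda(A')\subseteq\Lambda(A)$. By induction on $|A|$, each set $A$ contains a reduced set $A''$ with $\Lambda(A'')\subseteq\Lambda(A)$. Now use \eqref{e:taylor} and Lemma~\ref{l:reduce}(1). A reduced set has at most $r$ elements, so the bound on $|V|$ follows from \eqref{e:P}.
\end{proof}

Let $\cL$ be the collection of $r$-subsets $R\subseteq[q]$ with $\Lambda(R)=\{\be_R\}$. These sets are reduced. Call a subset of $[q]$ {\bf free} if it is contained in no member of $\cL$; supersets of free sets are free. Let $\cF$ be the collection of $r$-subsets that contain a free set with fewer than $r$ elements. Then $\cF\cap\cL=\emptyset$. For $q>r$, put
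$$\theta(q,r)=\sum_{d=1}^r\frac{\binom rd}{\binom{q-r+d}{d}}+\sum_{1\le\ell\le r/2}\frac{\binom r{2\ell}}{\binom{q-r+\ell}{\ell+1}}.$$
The next result says that each unit of homological degree not accounted for by $\cL$ keeps many $r$-subsets out of $\cL$.

\begin{proposition}\label{p:small}
If $q>r$, then $i\le|\cL|+\theta(q,r)\,|\cF|$.
\end{proposition}

\begin{proof}
Let $j=i-|\cL|$ and $\Lambda'=\Lambda^{\cL}=\Lambda\sm\{\be_R\st R\in\cL\}$. Let $V'$ consist of the reduced sets that are tight at no $\be_R$ with $R\in\cL$. Applying Lemma~\ref{l:reduce}(4) to each $R\in\cL$ gives $H_j(\Lambda',V')\ne0$. Let $V_0$ consist of the members of $V'$ that are tight at some square-free point of $\Lambda'$. We record three facts.
\begin{enumerate}
\item[(a)] If $\ba\in\Lambda'$, then $\Supp(\ba)$ is free.
\item[(b)] If $m_A<|A|$, then $A$ is free.
\item[(c)] If $A\in V_0$, then $A$ is free and $m_A=|A|<r$.
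\end{enumerate}
For (a), if $\Supp(\ba)\subseteq R\in\cL$, then $\ba(R)=r=m_R$, and so $\ba=\be_R$. For (b), if $A\subseteq R\in\cL$, then $m_A\ge\be_R(A)=|A|$. For (c), we have $m_A=|A|$ because $A$ is reduced and tight at a square-free point. If $A\subseteq R\in\cL$, then $A$ would be tight at $\be_R$, so $A$ is free. If $|A|=r$, then $\Lambda(A)=\{\be_A\}$ because $A$ is reduced, and $A$ would lie in $\cL$.

Choose a core $M$ of $(\Lambda',V')$, taking a square-free point for each minimal tight set whenever there is one. For $\ell\ge1$, let $M_\ell=\{\ba\in M\st|\Odd(\ba)|=r-2\ell\}$. These sets partition the points of $M$ that are not square-free.

We have $H_j(M,V')\ne0$. Applying Lemma~\ref{l:reduce}(5) to the members of $V_0$ in turn, we obtain $M'\subseteq M$ and $j'\ge j-|V_0|$ with $H_{j'}(M',V'\sm V_0)\ne0$. By Lemma~\ref{l:reduce}(2), $M'$ has no square-free point. Therefore
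\begin{equation}\label{e:j}
j\le|V_0|+\sum_{\ell\ge1}|M_\ell|.
\end{equation}
For $d\ge1$, a free set with $r-d$ elements lies in $\binom{q-r+d}{d}$ members of $\cF$, and each member of $\cF$ has $\binom rd$ subsets of that size. By (c),
\begin{equation}\label{e:V0}
|V_0|\le|\cF|\sum_{d=1}^r\binom rd\Big/\binom{q-r+d}{d}.
\end{equation}

\smallskip\noindent{\it Claim.} If $\ba\in M_\ell$, then $\Odd(\ba)$ lies in at least $\binom{q-r+\ell}{\ell+1}$ members of $\cF$.\smallskip

Let $K=\Supp(\ba)$ and $|K|=r-d$. Then $d=\sum_{h\in K}(a_h-1)\ge\sum_h\lfloor a_h/2\rfloor=\ell$, with equality only if all $a_h\le2$. If $d>\ell$, then by (a) the set $K$ lies in $\binom{q-r+d}{d}\ge\binom{q-r+\ell}{\ell+1}$ members of $\cF$, and we are done. So assume that $\ba=\be_K+\be_J$, where $J\subseteq K$ and $|J|=\ell$. Then $\Odd(\ba)=K\sm J$.

Let $Y$ be an $(\ell+1)$-subset of $[q]\sm K$, and let $X\subset Y$ have $\ell$ elements. Put $\bw=\be_{K\cup X}\in\Nrq$. We show that there is a free set $A\subseteq K\cup X$ with $\ba(A)<|A|$.

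If $\bw\notin\Lambda$, then $\bw(A)>m_A$ for some $A$. After intersecting $A$ with $K\cup X$, we have $|A|>m_A\ge\ba(A)$, and $A$ is free by (b). If $\bw\in\Lambda$, then $\bw\in\Lambda'$ because $K$ is free. Were $T(\bw)\cap V'$ contained in $T(\ba)\cap V'$, the two sets would be equal by minimality, and we would have chosen a square-free point in place of $\ba$. So some $A\in V'$ is tight at $\bw$ and not at $\ba$. Then $A\in V_0$ and $A\subseteq K\cup X$. By (c), $A$ is free and $\ba(A)<m_A=|A|$.

The inequality $\ba(A)<|A|$ reads $|A\cap J|<|A\cap X|$. As $|X|=|J|$, there is $h\in J\sm A$. The set $(K\cup X)\sm\{h\}$ contains $A$, so it is free, and it has $r-1$ elements. Hence $R=(K\cup Y)\sm\{h\}$ belongs to $\cF$. It contains $\Odd(\ba)$, and $R\sm K=Y$. There are $\binom{q-r+\ell}{\ell+1}$ choices of $Y$, which proves the Claim.

\smallskip
By Lemma~\ref{l:parity}, a member of $\cF$ contains $\Odd(\ba)$ for at most $\binom r{2\ell}$ points $\ba\in M_\ell$. The Claim thus gives $|M_\ell|\le|\cF|\binom r{2\ell}\big/\binom{q-r+\ell}{\ell+1}$. Combine this with \eqref{e:j} and \eqref{e:V0}.
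\end{proof}

\begin{lemma}\label{l:theta}
Let $q\ge2r$ and $x=r^2/(4(q-r))$. Then
$$\theta(q,r)\le\frac r{q-2r+1}+\frac{(2x^2+5x+1)e^x-1}{q-r}.$$
In particular, $\theta(q,r)\le2r/q$ when $q\ge80r^2$.
\end{lemma}

\begin{proof}
The $d$-th term of the first sum in $\theta(q,r)$ is at most $(r/(q-r+1))^d$, and these bounds add up to at most $r/(q-2r+1)$. Since $\binom{2\ell}{\ell}\ge4^\ell/(2\ell+1)$, the $\ell$-th term of the second sum is at most
$$\frac{r^{2\ell}\,(\ell+1)!}{(2\ell)!\,(q-r)^{\ell+1}}\le\frac{(\ell+1)(2\ell+1)}{q-r}\cdot\frac{x^\ell}{\ell!}.$$
Summing over $\ell\ge1$ gives the bound. If $q\ge80r^2$, then $x\le1/316$, and the two terms of the bound are at most $1.03\,r/q$ and $0.03/q$.
\end{proof}

\begin{theorem}[{\bf The threshold for $p(q,r)=\binom qr$}]\label{t:threshold}
If $q>r$ and $\theta(q,r)\le1$, then
\begin{equation}\label{e:exact}
p(q,r)=\dim\Srq+1=\binom qr.
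\end{equation}
In particular, \eqref{e:exact} holds when $r\ge4$ and $q\ge r^2$. Moreover, for all sufficiently large $q$:
\begin{enumerate}
\item if $r\le2\sqrt{q(\ln q-3\ln\ln q)}$, then \eqref{e:exact} holds;
\item if $r\ge2\sqrt{q\ln q}$, then $p(q,r)\ge\dim\Srq+1>\binom qr$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\theta(q,r)\le1$, then Proposition~\ref{p:small} gives $p(q,r)\le\binom qr$, since $\cL$ and $\cF$ are disjoint. The face of square-free points gives $\dim\Srq+1\ge\binom qr$. If $r\ge4$ and $q\ge r^2$, then $x\le1/3$ and $q-r\ge12$, and Lemma~\ref{l:theta} gives $\theta(q,r)\le4/9+1/3$.

In (1) we have $x\le\ln q-3\ln\ln q+o(1)$, so Lemma~\ref{l:theta} gives $\theta(q,r)=O(1/\ln q)$.

In (2) we may assume $r\le q$. Let $s=\lfloor\sqrt{q\ln q}\rfloor$ and $k=r-s$, so that $s\le k\le q-1$. Then
$$\binom{q-k}{s}\le\binom{q-s}{s}\le e^{-s^2/q}\binom qs=\frac{1+o(1)}{q}\binom qs,$$
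whereas
$$\binom{q-1}{s-2}=\frac{s(s-1)}{q(q-s+1)}\binom qs=\frac{(1+o(1))\ln q}{q}\binom qs.$$
For large $q$, the face in Corollary~\ref{c:cubes} therefore has more than $\binom qr$ vertices.
\end{proof}

\section{{\bf\large The projective dimension of $\Erq$ for all $r$}}\label{s:large}

The bound $P(q,r)$ counts all the possible sets $\Odd(\ba)$. We now show that in the square-free case these sets cannot be packed too densely. Call $\ba,\bb\in\Nrq$ {\bf adjacent} if $\Odd(\ba)\triangle\Odd(\bb)$ has two elements. A set $A\subseteq[q]$ {\bf splits} an adjacent pair if it contains exactly one of those two elements.

\begin{lemma}[{\bf Rounding a midpoint}]\label{l:round}
If $\ba,\bb\in\Nrq$ are adjacent, then there are $\bw^+,\bw^-\in\Nrq$ with $\bw^++\bw^-=\ba+\bb$ such that, for all $A\subseteq[q]$,
\begin{enumerate}
\item $\bw^\pm(A)\le\max\{\ba(A),\bb(A)\}$;
\item $\bw^\pm(A)=(\ba(A)+\bb(A))/2$ if $A$ does not split the pair.
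\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Odd(\ba)\triangle\Odd(\bb)=\{h,k\}$ and put $\bw^\pm=\frac12\big(\ba+\bb\pm(\be_h-\be_k)\big)$. These points lie in $\Nrq$ and satisfy (2). If $A$ splits the pair, then $\ba(A)+\bb(A)$ is odd, so $\bw^\pm(A)\le\frac12(\ba(A)+\bb(A)+1)\le\max\{\ba(A),\bb(A)\}$.
\end{proof}

Suppose we are given $M\subseteq\Nrq$ and a set $A_\ba$ for each $\ba\in M$. An ordered adjacent pair $(\ba,\bb)$ of points of $M$ is {\bf exceptional} if $A_\ba$ does not split it. The next proposition reduces the upper bound to a counting problem.

\begin{proposition}[{\bf Few exceptional pairs}]\label{p:exceptional}
Let $t\ge1$ be a real number and $P=P(q,r)$. There are a set $M\subseteq\Nrq$ and sets $A_\ba\subseteq\Supp(\ba)$, for $\ba\in M$, such that
\begin{enumerate}
\item the sets $\Odd(\ba)$, for $\ba\in M$, are distinct;
\item $p(q,r)\le|M|+P/t$;
\item the number $E$ of exceptional pairs is at most $2t^3P$.
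\end{enumerate}
\end{proposition}

\begin{proof}
Use Notation~\ref{n:setup} with $i=p(q,r)$, and let $M_0$ be a core of $(\Lambda,V)$. By Lemma~\ref{l:parity}, $|M_0|\le P$. We construct disjoint sets $G,W\subseteq V$ such that
\begin{equation}\label{e:invariant}
H_{i-|G|}(\Lambda^G,W)\ne0.
\end{equation}
By Lemma~\ref{l:reduced} we may start with $G=\emptyset$ and $W=V$. Suppose some $A\in W$ is tight at more than $t$ points of $M_0\cap\Lambda^G$. Remove $A$ from $W$. By Lemma~\ref{l:reduce}(5), we can preserve \eqref{e:invariant} either by leaving $G$ unchanged or by adding $A$ to $G$. In the latter case $M_0\cap\Lambda^G$ loses more than $t$ points. Repeat this as long as possible. At the end, $|G|\le P/t$ and
\begin{equation}\label{e:sparse}
\text{each $A\in W$ is tight at no more than $t$ points of $M_0\cap\Lambda^G$.}
\end{equation}

Write $T(\bw)$ for the tight set of $\bw$ in $V$, and $T'(\bw)=T(\bw)\cap W$. For each $\bw\in\Lambda^G$ there is $\bu\in M_0$ with $T(\bu)\subseteq T(\bw)$, and this $\bu$ lies in $\Lambda^G$. Hence $(\Lambda^G,W)$ has a core $M\subseteq M_0\cap\Lambda^G$. Statement (1) follows from Lemma~\ref{l:parity}, and (2) from \eqref{e:core} and \eqref{e:invariant}. By Lemma~\ref{l:reduce}(2), each $T'(\ba)$ is nonempty. Choose $A_\ba\in T'(\ba)$. This set is reduced, so it lies in $\Supp(\ba)$.

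To prove (3), fix $\ba\in M$. We count the points $\bb$ for which $(\ba,\bb)$ is exceptional, using that the sets $T'(\bu)$, for $\bu\in M$, are pairwise incomparable. By \eqref{e:sparse}, at most $t$ such $\bb$ have $A_\ba\in T'(\bb)$.

Suppose that $(\ba,\bb)$ is exceptional and $A_\ba\notin T'(\bb)$, and take $\bw^\pm$ from Lemma~\ref{l:round}. By part (1) of that lemma, $\bw^\pm\in\Lambda$ and $T(\bw^\pm)\subseteq T(\ba)\cup T(\bb)$, so $\bw^\pm\in\Lambda^G$. By part (2), $A_\ba$ is tight at neither point. Choose $B\in T'(\bb)\sm T'(\ba)$. Since
$$\bw^+(B)+\bw^-(B)=\ba(B)+\bb(B)<2m_B,$$
there is $\bw\in\{\bw^+,\bw^-\}$ at which $B$ is not tight. Take $\bu\in M$ with $T'(\bu)\subseteq T'(\bw)$. Neither $A_\ba$ nor $B$ is tight at $\bu$, so
$$\bu\notin\{\ba,\bb\}\qand T'(\bu)\subseteq T'(\ba)\cup T'(\bb).$$
As $T'(\bu)\not\subseteq T'(\bb)$, the set $T'(\bu)$ meets $T'(\ba)$. By \eqref{e:sparse}, at most $(t-1)|T'(\ba)|$ points $\bu\in M\sm\{\ba\}$ have this property. For each of them, fix a member of $T'(\bu)\sm T'(\ba)$. It must be tight at $\bb$, which leaves at most $t$ possibilities for $\bb$.

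Altogether there are at most $t+t(t-1)|T'(\ba)|\le t^2|T'(\ba)|$ points $\bb$. By \eqref{e:sparse} and Lemma~\ref{l:reduced}, $\sum_{\ba\in M}|T'(\ba)|\le t|W|\le2tP$. This proves (3).
\end{proof}

\begin{theorem}[{\bf The maximum over all powers}]\label{t:allpowers}
For all $q\ge2$ and $r\ge1$,
$$p(q,r)\le\Big(1+\frac7{\sqrt q}\Big)2^{q-2}.$$
If $r\ge q-2$, then $p(q,r)\ge2^{q-2}$.
\end{theorem}

\begin{proof}
The lower bound is Corollary~\ref{c:staircase}. For $q\le49$ the upper bound follows from Theorem~\ref{t:general}. For $q>49$, apply Proposition~\ref{p:exceptional} with $t=\sqrt q/2$. By \eqref{e:P},
$$P/t\le\frac4{\sqrt q}\,2^{q-2}\qand E\le\tfrac12\,q^{3/2}\,2^{q-2}.$$
It suffices to show that $|M|\le(1+3/\sqrt q)2^{q-2}$, so we may assume $|M|\ge2^{q-2}$.

Let $F$ be the number of ordered adjacent pairs in $M$. Given $\ba$, the point $\bb$ is determined by $\Odd(\ba)\triangle\Odd(\bb)$. At most $q^2/4$ two-element sets meet $A_\ba$ in exactly one element. Hence $F\le q^2|M|/4+E$.

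There are $2^{q-1}$ sets $U\subseteq[q]$ with $|U|\not\equiv r\pmod2$. For each, let $d(U)$ be the number of $\ba\in M$ with $|U\triangle\Odd(\ba)|=1$. Then $\sum_Ud(U)=q|M|$. Each adjacent pair has two common neighbors $U$, so $\sum_Ud(U)(d(U)-1)=2F$. The Cauchy--Schwarz inequality gives
$$\frac{q^2|M|^2}{2^{q-1}}\le\sum_Ud(U)^2\le q|M|+\frac{q^2|M|}2+2E.$$
Dividing by $q^2|M|/2$, we obtain
\[\frac{|M|}{2^{q-2}}\le1+\frac2q+\frac{4E}{q^2|M|}\le1+\frac2q+\frac2{\sqrt q}\le1+\frac3{\sqrt q}.\qedhere\]
\end{proof}

For smaller powers we use, in addition, the inclusion $A_\ba\subseteq\Supp(\ba)$.

\begin{theorem}[{\bf A uniform estimate}]\label{t:uniform}
For every $\varepsilon>0$ there is $q_0$ such that for all $q\ge q_0$ and all $r\ge1$,
$$0.85\,Q(q,r)\le\dim\Srq+1\le p(q,r)\le(1+\varepsilon)\,Q(q,r).$$
If $q\to\infty$ and either $r/q\to0$ or $\liminf r/q\ge1/2$, then $\dim\Srq+1$ and $p(q,r)$ are both asymptotic to $Q(q,r)$.
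\end{theorem}

\begin{proof}
Write $P$, $Q$, $L$ for $P(q,r)$, $Q(q,r)$, $L(q,r)$. All error terms are uniform in $r$.

\smallskip\noindent{\it The upper bound.}
Suppose first that $r>q/2+q^{2/3}$. The sum of $\binom qk$ over a residue class modulo $4$ is $2^{q-2}+O(2^{q/2})$, and the terms with $k>r$ add up to $o(2^q)$. Thus $Q=(1+o(1))2^{q-2}$, and Theorem~\ref{t:allpowers} applies.

Now let $r\le q/2+q^{2/3}$, and apply Proposition~\ref{p:exceptional} with $t=\sqrt q$, so that $E\le2q^{3/2}P$. Below, $k$ ranges over the integers with $0\le k\le r$ and $k\equiv r\pmod2$. Let $M^{(k)}=\{\ba\in M\st|\Odd(\ba)|=k\}$. For $k\le r-2$, let $f_k$ count the pairs $(\ba,\bb)\in M^{(k)}\times M^{(k+2)}$ with $\Odd(\ba)\subset\Odd(\bb)$.

If such a pair is not exceptional, then one of the two elements of $\Odd(\bb)\sm\Odd(\ba)$ lies in $A_\ba$, hence in $\Supp(\ba)\sm\Odd(\ba)$. This set has at most $(r-k)/2$ elements. Therefore
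\begin{equation}\label{e:fk}
\sum_kf_k\le E+\frac q2\sum_k(r-k)\binom qk.
\end{equation}
To estimate the last sum, let $k_0$ be the largest $k$ not exceeding $q/2$. Then $r-k_0\le q^{2/3}+2$ and $\binom q{k_0}\le P$. For $1\le h\le q/2$ we have $\binom q{h-1}\le\frac{2h}q\binom qh$, which gives $\binom q{k_0-j}\le e^{-j(j-1)/q}P$. So the terms with $k<k_0-q^{2/3}$ add up to $o(P)$, and the others add up to at most $(2q^{2/3}+2)P$. By \eqref{e:fk}, $\sum_kf_k=o(q^2P)$.

Fix $k\le r-2$ and write $|M^{(k+2)}|=\delta\binom q{k+2}$, where $0\le\delta\le1$. Count the inclusions of a set $\Odd(\ba)$, with $\ba\in M^{(k)}$, in a $(k+2)$-subset that is not of the form $\Odd(\bb)$ with $\bb\in M$. We get
$$|M^{(k)}|\binom{q-k}2-f_k\le(1-\delta)\binom q{k+2}\binom{k+2}2=(1-\delta)\binom qk\binom{q-k}2.$$
For large $q$ we have $\binom{q-k}2\ge q^2/10$, and so
$$|M^{(k)}|+|M^{(k+2)}|\le\max\left\{\binom qk,\binom q{k+2}\right\}+\frac{10f_k}{q^2}.$$
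Add these inequalities for $k=r-2,r-6,\dots$. If the lowest level $k$ is left over, use $|M^{(k)}|\le\binom qk$. The result is
$$|M|\le Q+\Delta+o(P),\quad\text{where}\quad\Delta=\sum_{k\le r-2}\max\left\{0,\binom qk-\binom q{k+2}\right\}.$$
If $r\le q/2$, then $\Delta=0$. Otherwise $P\ge2^{q-2}$, and $\Delta$ telescopes to at most $\binom q{\lfloor q/2\rfloor}=o(P)$. Hence $p(q,r)\le Q+o(P)$. Finally $P\le2Q+\Delta$, so $P=O(Q)$, and the upper bound follows.

\smallskip\noindent{\it The lower bound.}
By Section~\ref{s:faces}, $\dim\Srq+1\ge\max\{\binom qr,L\}$. After passing to subsequences, it suffices to treat sequences with $q\to\infty$ and $r/q\to\alpha\in[0,\infty]$.

If $\alpha<1/2$, put $\rho=\alpha/(1-\alpha)<1$. For fixed $j$, both $\binom q{r-j}/\binom qr$ and $\binom{q-2}{r-j}/\binom{q-2}r$ tend to $\rho^j$, and these ratios are dominated by a convergent geometric series. Also $\binom{q-2}r/\binom qr\to(1+\rho)^{-2}$. Thus
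$$Q\sim\frac{\binom qr}{1-\rho^4}\qand L\sim\frac{\binom qr}{(1+\rho)^2(1-\rho)}.$$
It follows that $\max\{\binom qr,L\}/Q$ tends to
$$\max\Big\{1-\rho^4,\ \frac{1+\rho^2}{1+\rho}\Big\}.$$
The first entry exceeds $0.85$ for $\rho\le0.62$, and the second does for $\rho\ge0.62$. The limit is $1$ when $\alpha=0$.

If $\alpha\ge1/2$, put $c_j=\binom{q-2}j$ and $c=\max_{j\le r}c_j$. From $\binom qk=c_k+2c_{k-1}+c_{k-2}$ we get $Q-L=\sum_{h\ge0}(-1)^hc_{r-1-2h}$. This is an alternating sum of a unimodal sequence, so $|Q-L|\le2c$. The maximum $c$ is attained at an index $j_0\sim q/2$, so $c_{j_0-s}\sim c$ for each fixed $s$. Hence $c=o(L)$ and $Q\sim L$.
\end{proof}

\section{{\bf\large Bounds on betti numbers of powers of monomial ideals}}\label{s:betti}

By \eqref{e:extremal}, the upper bounds of the last two sections hold for $\pd(S/I^r)$ whenever $I$ is minimally generated by $q$ square-free monomials. We close by showing that Proposition~\ref{p:small} also controls the betti numbers.

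\begin{theorem}[{\bf Asymptotically sharp bounds on betti numbers}]\label{t:betti}
Let $q\ge2$, $r\le q$ and $n=\binom qr$, and suppose that
$$\frac{20r^2\ln q}{q}\,n\le i\le n.$$
If $I$ is minimally generated by $q$ square-free monomials, then
$$\beta_i(S/I^r)\le(1+q^{-r})\binom ni,\qquad\text{while}\qquad\beta_i(\SE/\Erq)\ge\binom ni.$$
If $q\to\infty$ and $r^2\ln q=o(q)$, then $\sum_i\beta_i(\SE/\Erq)\sim2^n$.
\end{theorem}

\begin{proof}
The lower bound comes from the face of square-free points. By \eqref{e:extremal}, it suffices to prove the upper bound for $I=\E_q$. The hypothesis gives $q\ge20r^2\ln q$. This forces $\ln q>4$ and $q\ge80r^2$, so $\theta(q,r)\le2r/q$ by Lemma~\ref{l:theta}.

By \eqref{e:taylor}, $\beta_i(\SE/\Erq)$ is at most the number of $i$-subsets $\sigma\subseteq\Nrq$ whose label $\m$ satisfies $\beta_{i,\m}\ne0$. Given such a $\sigma$, let $\cL$ and $\cF$ be attached to $\m$ as in Section~\ref{s:small}. Since $\sigma$ is a cover, it consists of the points $\be_R$, for $R\in\cL$, and $j=i-|\cL|$ further points. Proposition~\ref{p:small} gives
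$$j\le\frac{2r}q|\cF|\le\frac i2.$$
At most $\binom ni$ sets $\sigma$ have $j=0$.

Let $j\ge1$, and let $\cB$ be the collection of free $(r-1)$-subsets. Then $\cF$ consists of the $r$-subsets containing a member of $\cB$, and $\cB$ is nonempty. Choose $\cB'\subseteq\cB$ with $\min\{j,|\cB|\}$ members. Let $D$ be the number of $r$-subsets containing a member of $\cB'$; none of these lies in $\cL$. If $\cB'=\cB$, then $D=|\cF|$, and otherwise $D\ge j(q-r+1)/r$. In both cases $D\ge jq/(2r)$.

For given $j$, there are at most $q^{rj}$ possibilities for $\cB'$, and at most $q^{rj}$ for the $j$ further points. Once $\cB'$ is fixed, the number of possibilities for $\cL$ is at most
$$\binom{n-D}{i-j}\le\Big(1-\frac Dn\Big)^{i-j}\binom n{i-j}\le e^{-Di/(2n)}\,n^j\binom ni\le q^{-5rj}\,q^{rj}\binom ni.$$
The sets $\sigma$ with $j\ge1$ therefore number at most $\binom ni\sum_{j\ge1}q^{-2rj}\le q^{-r}\binom ni$.

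For the last statement, let $\delta=20r^2\ln q/q$, which tends to $0$. We have $|\Nrq|\le2n$ for large $q$. By the Taylor resolution, the betti numbers with $i<\delta n$ add up to at most $\sum_{i<\delta n}\binom{2n}i=2^{o(n)}$. Those with $i>n$ vanish by Theorem~\ref{t:threshold}, and the others add up to $(1+o(1))2^n$.
\end{proof}

\begin{remark}
The second part of \cite[Question 1.7]{Chau} asks, for fixed $r$, for polynomials $p_i(q)$ with $\beta_i(I^r)\le\binom n{i+1}+p_i(q)$, where $p_i(q)=o\big(\binom n{i+1}\big)$ whenever $i=cn$ and $0\le c<1$. One can take $p_i(q)=\beta_i(\Erq)-\binom n{i+1}$. To see that this is a polynomial, let $\beta_{i,\m}(\Erq)\ne0$ and $Y=\{k\st m_{\{k\}}>0\}$. Then $|Y|\le r(i+1)$ and $m_A=m_{A\cap Y}$. The system at $\m$ is thus a system for the extremal ideal on the index set $Y$, with repeated variables. Hence $\beta_i(\Erq)=\sum_{s\le r(i+1)}b_s\binom qs$, where $b_s$ is independent of $q$. The required estimate is Theorem~\ref{t:betti} when $c>0$, and is $\binom{q+r-1}r\sim\binom qr$ when $c=0$.
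\end{remark}

Suppose that $r/q\to\alpha$ with $0<\alpha<1/2$, and let $\rho=\alpha/(1-\alpha)$. Theorem~\ref{t:uniform} gives $\limsup p(q,r)/\binom qr\le1/(1-\rho^4)$. Corollary~\ref{c:cubes} gives $\liminf p(q,r)/\binom qr\ge1-\alpha^k+(1-\alpha)\rho^{k+2}$ for each $k\ge1$, and this exceeds $1$ for large $k$ because $\rho>\alpha$. We do not know the true constant in this range, nor whether the error term in Theorem~\ref{t:allpowers} is needed.

\begin{question}
What is the limit of $p(q,r)/\binom qr$ when $r/q\to\alpha\in(0,1/2)$? Is $\max_rp(q,r)=2^{q-2}$ for all $q\ge9$?
\end{question}

\end{document}
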